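\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\D{{\mathbb{D}}}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\O{{\mathcal{O}}}
\def\X{{\mathcal{X}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}

\begin{document}

\title[KSBA surfaces with elliptic quotient singularities]{KSBA surfaces with elliptic quotient singularities, $\pi_1=1$, $p_g=0$, and $K^2=3,4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Exactly three strictly log canonical surface singularities admit a rational homology disk smoothing. We prove that each of them appears on a smoothable normal KSBA surface with $\pi_1=1$ and $p_g=0$, both for $K^2=3$ and for $K^2=4$. This answers a question of Stern and Urz\'ua, who treated $K^2=1,2$. It completes the range of $K^2$ which is possible for surfaces with no local-to-global obstructions. The examples come from arrangements of at most ten lines in the plane.
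\end{abstract}

\maketitle

\section{Introduction} \label{intro}

A log canonical surface singularity which has a smoothing with Milnor number zero is either a \textit{Wahl singularity} $\frac{1}{n^2}(1,na-1)$, with $\gcd(n,a)=1$, or one of three quotients of simple elliptic singularities. These smoothings are $\Q$-Gorenstein \cite{Wahl81,Wahl13}. The minimal resolution of each of the three quotients is a star of four smooth rational curves: a central curve of self-intersection $-b_0$, and three disjoint \textit{legs} of self-intersections $-b_1,-b_2,-b_3$, where
$$[b_1,b_2,b_3;b_0]=[4,2,4;3],\quad [3,3,3;4],\quad \text{or}\quad [2,3,6;2].$$
Their indices are $4$, $3$, and $6$. As in \cite{SU16}, we call them \textit{$\Q Eq$ singularities}.

We are interested in their presence on the Koll\'ar--Shepherd-Barron--Alexeev (KSBA) boundary of the moduli space of simply connected surfaces of general type with $p_g=0$. Wahl singularities appear there for $K^2=1,2$ by Lee and Park \cite{LP07}, and for $K^2=3,4$ by Park, Park, and Shin \cite{PPS09a,PPS09b}. Stern and Urz\'ua \cite{SU16} realized the three $\Q Eq$ singularities for $K^2=1,2$. They left open whether any of them appears on a smoothable KSBA surface with $p_g=0$ and $K^2=3$ or $4$ \cite[\S5, Remark (1)]{SU16}. We show that all six cases occur, and obtain the following.

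\begin{theorem} \label{main}
Fix one of the three $\Q Eq$ singularities. There is a normal KSBA surface $X$ having it as its only singular point, and with
$$p_g(X)=q(X)=0,\qquad H^2(X,T_X)=0,\qquad K_X^2=k,$$
if and only if $k\in\{1,2,3,4\}$. For these $k$, one can choose $X$ so that:
\begin{enumerate}
\item The smooth locus of $X$ is simply connected.
\item $X$ has a $\Q$-Gorenstein smoothing whose general fiber is a simply connected surface with ample canonical class, $p_g=0$, and $K^2=k$.
\item The equisingular deformations of $X$ form a divisor in the KSBA closure of a $(10-2k)$-dimensional component of the moduli space of such surfaces.
\end{enumerate}
\end{theorem}

The new part is the existence for $k=3,4$. The cases $k=1,2$ are those of \cite{SU16}, and the bound $k\le 4$ is a standard Riemann--Roch computation. The surfaces with one $\Q Eq$ singularity in \cite{SU16} are all rational. In contrast, ours with $k=4$ have a resolution of positive Kodaira dimension. We do not decide whether smoothable examples with $H^2(X,T_X)\neq 0$ exist for $K^2\ge 5$.

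We follow the strategy of \cite{LP07,SU16}, but start with a line arrangement instead of an elliptic fibration. For Wahl singularities, Reyes and Urz\'ua \cite{RU22} studied constructions from general configurations of rational curves in which only some of the exceptional curves over the multiple points are contracted. We use that same freedom. Rational blowdowns of star-shaped configurations were used to construct small exotic $4$-manifolds by Michalogiorgaki \cite{Mic07} and, starting from lines and conics, by Mihajlovi\'c \cite{Mih19}. Canedo and Urz\'ua \cite{CU26} have recently classified rational homology disk degenerations of elliptic surfaces.

In \S\ref{method} we describe the arrangements, and reduce each step of the Lee--Park method to a short numerical check. The examples with $K^2=3$ are in \S\ref{three}, and those with $K^2=4$ are in \S\ref{four}. All of them can be verified by hand. In \S\ref{overview} we collect the examples and finish the proof of Theorem \ref{main}.

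\subsection*{Notation}
We work over $\C$. A normal KSBA surface is a normal projective surface with log canonical singularities and ample canonical class. We write $T_X$ for the dual of $\Omega^1_X$, and put $q(X)=h^1(\O_X)$, $p_g(X)=h^2(\O_X)$. A curve and its strict transforms have the same name. A chain of smooth rational curves of self-intersections $-e_1,\ldots,-e_l$ is written $[e_1,\ldots,e_l]$.

\section{The Lee--Park method for line arrangements} \label{method}

\textbf{Arrangements of lines.} Let $\{L_i\}$ be a finite set of lines in $\P^2$. A point on exactly two lines is a \textit{node}, and a point on three or more is a \textit{multiple point}. We name a point by the set $I$ of indices of the lines through it. For example, $356$ is a triple point on $L_3,L_5,L_6$.

Let the lines and the multiple points $p_I$ vary freely. Each condition $p_I\in L_i$, for $i\in I$, is one equation. We say that the arrangement is \textit{independent} if these equations have linearly independent differentials at it.

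In that case the equations define a submersion, so a small deformation can make any chosen equations fail while the others still hold. We say that we \textit{release} $L_i$ from $I$ when the equation $p_I\in L_i$ is made to fail. Releasing one line turns a triple point into three nodes, and a quadruple point into a triple point and three nodes. A small deformation creates no other multiple points. The new arrangement is again independent, because independence is an open condition which passes to subsets of the equations. Deleting a line preserves independence as well.

We use two arrangements, given in affine coordinates. The arrangement $\A$ is
$$\begin{array}{lllll}
L_1\colon x=0, & L_2\colon y=0, & L_3\colon y=x, & L_4\colon y=-x, & L_5\colon x=1,\\
L_6\colon y=1, & L_7\colon x=-1, & L_8\colon y=-1, & L_9\colon x+y=1. &
\end{array}$$
Its singular points are
\begin{align*}
\text{multiple points:}&\quad 1234,\ 157,\ 169,\ 259,\ 268,\ 356,\ 378,\ 458,\ 467;\\
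\text{nodes:}&\quad 18,\ 27,\ 39,\ 49,\ 79,\ 89.
\end{align*}

Let $\theta=2\cos(\pi/7)\approx 1.802$, which is a simple root of $t^3-t^2-2t+1$, and put $c=1/\theta-1\approx-0.445$. The arrangement $\B$ consists of the line at infinity $L_0$ and
$$\begin{array}{lll}
L_1\colon x=0, & L_2\colon x=1, & L_3\colon x=\theta,\\
L_4\colon y=0, & L_5\colon y=x, & L_6\colon y=x-1,\\
L_7\colon y=x/\theta-1,\quad & L_8\colon y=1/\theta-1,\quad & L_9\colon y=x/\theta+\theta-2.
\end{array}$$
It has the multiple points $0123$, $048$, $056$, $079$ at infinity, the triple points
$$\begin{array}{llll}
145=(0,0), & 167=(0,-1), & 246=(1,0), & 278=(1,c),\\
347=(\theta,0), & 369=(\theta,\theta-1), & 589=(c,c), &
\end{array}$$
and the nodes
$$\begin{array}{lll}
18=(0,c), & 19=(0,\theta-2), & 25=(1,1),\\
29=(1,c+\theta-1), & 35=(\theta,\theta), & 38=(\theta,c),\\
49=(2\theta-\theta^2,0), & 57=(1/c,1/c), & 68=(c+1,c).
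\end{array}$$
The condition $(c,c)\in L_9$ is $c^2=2-\theta$, which is the cubic equation for $\theta$. These twenty points are distinct, and they account for all $45$ pairs of lines.

\begin{lemma} \label{indep}
The arrangements $\A$ and $\B$ are independent.
\end{lemma}

\begin{proof}
For $\A$ we have $28$ equations in $36$ variables, and for $\B$ we have $34$ equations in $42$ variables. Thus it suffices to show that the solutions over $\C[\epsilon]/(\epsilon^2)$ which reduce to the given arrangement form a space of dimension at most $8$. Over this ring, two points with distinct reductions determine a line, and dually.

In $\A$, the lines $L_5,L_6,L_7,L_8$ depend on $8$ parameters and determine the rest. Indeed, they determine $L_3$ through $356$ and $378$, and $L_4$ through $458$ and $467$. We then get $L_1$ through $1234$ and $157$, $L_2$ through $1234$ and $268$, and $L_9$ through $169$ and $259$.

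In $\B$, we use the $8$-dimensional group $\mathrm{PGL}_3$ to keep the four points $0123$, $048$, $145$, $25$ fixed; they are in general position. This fixes $L_0,L_1,L_2,L_4,L_5$, and then $L_6$ through $056$ and $246$. The line $L_3$ is $x=t$ for some $t\equiv\theta \pmod \epsilon$. Now $L_7$ is determined by $167$ and $347$, $L_8$ by $048$ and $278$, and $L_9$ by $079$ and $369$. They have the equations above with $t$ in place of $\theta$. The point $589$ imposes $t^3-t^2-2t+1=0$. Since $\theta$ is a simple root, $t=\theta$.
\end{proof}
\bigskip

\textbf{The configurations.} Let $\sigma\colon Y\to\P^2$ be the blow-up at all multiple points of an independent arrangement, and let $E_I$ be the exceptional curve over $I$. The divisor $\Delta_Y=\sum L_i+\sum E_I$ has simple normal crossings. In $Y$ we have $E_I^2=-1$, and $L_i^2$ is $1$ minus the number of multiple points on $L_i$.

We next blow up over some nodes of $\Delta_Y$. Let $A$ and $B$ be two components which meet. We write
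$$A*B$$
for the blow-up at $A\cap B$. We write
$$(A,T_1,\ldots,T_m)*B$$
for the following $m+1$ blow-ups: first at $A\cap B$, and then $m$ times at the intersection of $B$ with the last exceptional curve. They produce a chain $A,T_1,\ldots,T_m,*,B$, where the $T_j$ are $(-2)$-curves and $*$ is a $(-1)$-curve. The number $A^2$ drops by $1$, and $B^2$ drops by $m+1$. In both cases we call the $(-1)$-curve $*$ a \textit{bridge}, and say that it \textit{joins} its two neighbors.

Let $\tau\colon Z\to Y$ be the composition of these blow-ups, and let $\Delta$ be the reduced total transform of $\Delta_Y$. In each of our examples, $\Delta$ contains a $\Q Eq$ star $Q$ and a Wahl chain $W$ which are disjoint and have the following form.
\begin{itemize}
\item The divisor $D=Q+W$ contains all the lines and some of the $E_I$. The other $E_I$ are called \textit{unused}. We never blow up a point on an unused curve.
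\item The chain $W$ ends with curves $T_1,\ldots,T_m$ produced by an operation $(A,T_1,\ldots,T_m)*B$. We call $B$ the \textit{target}.
\item If $Q$ has a $(-2)$-leg, then it is a curve $G$ produced by an operation $(A',G)*B'$.
\item All other curves in $D$ come from $Y$. The components of $\Delta$ outside $D$ are the bridges and the unused curves.
\end{itemize}
By Artin's theorem \cite{Art62}, there is a contraction $f\colon Z\to X_0$ of $D$ to a normal projective surface $X_0$.

To recognize $W$, recall that $[e_1,\ldots,e_l]$ is a Wahl chain if and only if it reduces to $[4]$ by repeatedly erasing a $2$ at one end and subtracting $1$ from the other end \cite[Proposition 3.11]{KSB88}. If $[e_1,\ldots,e_l]=n^2/(na-1)$, then the $i$-th curve has discrepancy $-1+\delta_i/n$, where the $\delta_i$ are the integers which satisfy
\begin{equation} \label{delta}
\delta_{i-1}+\delta_{i+1}=e_i\delta_i,\qquad \delta_0=\delta_{l+1}=n,\qquad \delta_1=a,\qquad \delta_l=n-a.
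\end{equation}
\bigskip

\textbf{No local-to-global obstructions.} Let $V$ be a normal projective surface with only Wahl and $\Q Eq$ singularities, and let $\tilde V\to V$ be its minimal resolution, with reduced exceptional divisor $D$. The direct image of $T_{\tilde V}(-\log D)$ is $T_V$, and its higher direct images vanish; see \cite[Lemma 1]{LP07} and the proof of \cite[Lemma 2.1]{SU16}. Hence
\begin{equation} \label{leray}
H^i(V,T_V)=H^i\big(\tilde V,T_{\tilde V}(-\log D)\big)\quad\text{for all } i.
\end{equation}
If $H^2(V,T_V)=0$, then the morphism from the deformation space of $V$ to the product of the deformation spaces of its singularities is smooth, of relative dimension $h^1(T_V)$ (see \cite[\S6]{Wahl81}, \cite[Lemma 1]{Man91}).

\begin{lemma} \label{obstr}
If the arrangement is independent, then $H^2(X_0,T_{X_0})=0$.
\end{lemma}

\begin{proof}
Consider the sequence
$$0\to T_Y(-\log\Delta_Y)\to T_Y\to\bigoplus_i N_{L_i/Y}\oplus\bigoplus_I N_{E_I/Y}\to 0.$$
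We have $H^2(T_Y)=0$, since $Y$ is a blow-up of $\P^2$, and $H^1(N_{E_I/Y})=0$. So $H^2(T_Y(-\log\Delta_Y))$ is the cokernel of $\rho\colon H^1(T_Y)\to\bigoplus_i H^1(N_{L_i/Y})$.

The sheaf $\sigma_*T_Y$ is the kernel of $T_{\P^2}\to\bigoplus_I T_{p_I}\P^2$. Let $N_i\simeq\O_{\P^1}(1)$ be the normal bundle of $L_i$ in $\P^2$. Then $N_{L_i/Y}$ is the kernel of $N_i\to\bigoplus_{I\ni i}N_i|_{p_I}$. The connecting homomorphisms of these two sequences give a commutative diagram
$$\begin{array}{ccc}
\bigoplus_I T_{p_I}\P^2 & \longrightarrow & \bigoplus_i\Big(\big(\bigoplus_{I\ni i}N_i|_{p_I}\big)\big/H^0(N_i)\Big)\\[4pt]
\downarrow & & \downarrow{\scriptstyle\simeq}\\[4pt]
H^1(T_Y) & \stackrel{\rho}{\longrightarrow} & \bigoplus_i H^1(N_{L_i/Y}).
\end{array}$$
Up to signs, the differential of the incidence equations is the natural map
$$\bigoplus_I T_{p_I}\P^2\oplus\bigoplus_i H^0(N_i)\to\bigoplus_{i}\bigoplus_{I\ni i}N_i|_{p_I}.$$
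It is onto by independence. Thus the top arrow and $\rho$ are onto, and $H^2(T_Y(-\log\Delta_Y))=0$.

Since $\tau$ is a composition of blow-ups at nodes of the boundary, we have $T_Z(-\log\Delta)=\tau^*T_Y(-\log\Delta_Y)$. Therefore $H^2(T_Z(-\log\Delta))=0$. The quotient of $T_Z(-\log D)$ by $T_Z(-\log\Delta)$ is supported on curves, so $H^2(T_Z(-\log D))=0$. We conclude by \eqref{leray}.
\end{proof}
\bigskip

\textbf{Numerical invariants.} The surface $X_0$ is rational with rational singularities, so $p_g(X_0)=q(X_0)=0$. The next formulas are well known; compare \cite[\S2]{SU16} and \cite[\S4]{RU22}.

\begin{proposition} \label{numbers}
Let $V$ be a normal projective surface with $s$ singular points, all Wahl or $\Q Eq$. Let $h$ be the number of exceptional curves of $\tilde V\to V$. Then
$$K_V^2=K_{\tilde V}^2+h\qquad\text{and}\qquad \chi(T_V)=2K_V^2-10\chi(\O_V)+s.$$
\end{proposition}

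\begin{proof}
The first formula is \cite[Proposition 2.5]{SU16}. For a Wahl chain or a $\Q Eq$ star with $l$ curves, the sum of the numbers $-C^2$ is $3l+1$. Hence, by \eqref{leray} and Riemann--Roch,
$$\chi(T_V)=\chi(T_{\tilde V})-\sum_{C\subset D}(C^2+1)=2K_{\tilde V}^2-10\chi(\O_V)+2h+s,$$
which gives the second formula.
\end{proof}
\bigskip

\textbf{Positivity of $K$.} For each component $C$ of $\Delta$, define $u(C)$ by
$$f^*K_{X_0}\equiv K_Z+\sum_{C\subset\Delta}(1-u(C))\,C.$$
Thus $u=1$ outside $D$, and $u=\delta_i/n$ on $W$. On $Q$, we have $u=0$ on the central curve and $u=1/b_i$ on the legs.

Choose rational \textit{weights} $\lambda_i$ with $\sum\lambda_i=3$, and put
$$w(L_i)=1-\lambda_i,\qquad w(E_I)=2-\sum_{i\in I}\lambda_i.$$

\begin{lemma} \label{ample}
The class $K_{X_0}$ is ample if the following conditions hold.
\begin{itemize}
\item[(a)] We have $\delta_i<n/2$ for all curves of $W$ other than the $T_j$, and the target $B$ satisfies $u(B)<a/n$.
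\item[(b)] We have $w>1/2$ on all components of $\Delta_Y$, and $w\ge1$ on the unused curves.
\item[(c)] There is a line which meets no unused curve with $w=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $w$ to $\Delta$ by giving the exceptional curve of each blow-up at a node the sum of the values of the two curves through that node. The pullback of $K_{\P^2}+\sum\lambda_iL_i\equiv0$ is then $K_Z+\sum(1-w(C))C$. Therefore
\begin{equation} \label{effective}
f^*K_{X_0}\equiv\sum_{C\subset\Delta}\big(w(C)-u(C)\big)\,C.
\end{equation}
Every curve of $D$ which comes from $Y$ has $u<1/2<w$. Every exceptional curve of $\tau$ has $w>1\ge u$. So all coefficients in \eqref{effective} are positive, except that they vanish on the unused curves with $w=1$. By (c), the support of \eqref{effective} contains the total transform of a line. Hence $f^*K_{X_0}\cdot\Gamma>0$ for every curve $\Gamma\not\subset\Delta$.

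Let $\Gamma$ be a component of $\Delta$ outside $D$. It is a $(-1)$-curve, so
$$f^*K_{X_0}\cdot\Gamma=-1+\sum_{C\subset D}(1-u(C))\,C\cdot\Gamma.$$
If $\Gamma$ is unused, or is the bridge of a single blow-up, then it meets at least two curves with $u<1/2$, and this number is positive. The same holds for the bridge which meets $G$, because $u(G)=1/2$ and its other neighbor has $u<1/2$. The remaining bridge joins $T_m$ to the target, and it gives $1-\frac{n-a}{n}-u(B)>0$.

Thus $K_{X_0}$ is positive on every curve. By \eqref{effective} it is numerically equivalent to a nonzero effective divisor, so $K_{X_0}^2>0$. The Nakai--Moishezon criterion applies.
\end{proof}
\bigskip

\textbf{Fundamental group.} As in \cite{LP07,SU16}, we compare loops around curves of $D$ by means of bridges. Let $r\in\{3,4,6\}$ be the index of the $\Q Eq$ singularity.

\begin{lemma} \label{pi1}
The surface $Z\setminus D$ is simply connected if the following conditions hold.
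\begin{itemize}
\item[(d)] Two different legs of $Q$ are joined by bridges to curves of $W$, and at least one of these curves has $\delta_i$ prime to $n$.
\item[(e)] For each prime $p$ dividing $\gcd(n,r)$, some bridge joins two curves of $W$ exactly one of which has $\delta_i$ divisible by $p$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $Z$ is simply connected, $\Pi=\pi_1(Z\setminus D)$ is normally generated by small loops around the components of $D$. A bridge minus $D$ is a cylinder. So the loops around the two curves it joins are conjugate up to inversion, and have the same order in $\Pi$.

We use Mumford's presentation of the local fundamental groups \cite{Mum61}. Let $g$ be a loop around the first curve of $W$, and let $N$ be its order in $\Pi$. Then $N$ divides $n^2$. A loop around the $i$-th curve of $W$ is $g^{m_i}$, where $m_0=0$, $m_1=1$, and $m_{i-1}+m_{i+1}=e_im_i$. By \eqref{delta} we have $\delta_i\equiv am_i\pmod n$. Hence a prime factor of $n$ divides $m_i$ if and only if it divides $\delta_i$. If a prime divided both $N$ and $r$, the two loops given by (e) would have different orders. Therefore $\gcd(N,r)=1$.

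The local group of $Q$ is generated by loops $\alpha_1,\alpha_2,\alpha_3$ around the legs and a central loop $\gamma$, with
$$\alpha_i^{b_i}=\gamma,\qquad \alpha_1\alpha_2\alpha_3=\gamma^{b_0}.$$
Its abelianization has order $b_1b_2b_3(b_0-1)$, which is $64$, $81$, or $36$. This number is prime to $N$. By (d), two of the $\alpha_i$ have order dividing $N$ in $\Pi$. Since $\gcd(b_i,N)=1$, these two are powers of $\gamma$ in $\Pi$, and then so is the third. Thus the image of the local group in $\Pi$ is abelian, and so its order is prime to $N$. It follows that the two $\alpha_i$ are trivial, and hence so are $\gamma$ and the third one. Finally, (d) gives $g^{m_i}=1$ for some $m_i$ prime to $n$. So $g=1$, and $\Pi$ is trivial.
\end{proof}
\bigskip

\textbf{Smoothings.} The last step removes the Wahl singularities.

\begin{proposition} \label{smooth}
Let $X_0$ be a normal KSBA surface whose singularities are one $\Q Eq$ point and some Wahl points. Assume that $p_g(X_0)=q(X_0)=0$, $H^2(T_{X_0})=0$, $K_{X_0}^2=k$, and that the smooth locus of $X_0$ is simply connected. Then $X_0$ deforms to a surface $X$ with all the properties in Theorem \ref{main}.
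\end{proposition}

\begin{proof}
Since $H^2(T_{X_0})=0$, there is a deformation $\X\to\D$ over a disk which is locally trivial at the $\Q Eq$ point, and is a rational homology disk smoothing at the Wahl points. Let $X$ be a nearby fiber. The class $K_{\X}$ is $\Q$-Cartier, so $K_X$ is ample and $K_X^2=k$. Semicontinuity gives $p_g(X)=q(X)=0$. The relative tangent sheaf is flat over $\D$. Its restriction to a fiber maps to the tangent sheaf of that fiber, isomorphically outside finitely many points, so the two sheaves have the same $H^2$. Semicontinuity now gives $H^2(T_X)=0$.

The smooth locus of $X$ is obtained from that of $X_0$ by replacing punctured neighborhoods of the Wahl points with Milnor fibers. A Milnor fiber is a Stein surface, so the fundamental group of its boundary surjects onto its own. Van Kampen's theorem gives (1). The same arguments, applied to a smoothing of $X$ which induces a rational homology disk smoothing of the $\Q Eq$ point, give (2).

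They also show that the general fiber $S$ has $H^2(T_S)=0$. So $S$ lies on a single component of the moduli space, of dimension $h^1(T_S)=10-2k$. KSBA surfaces have finite automorphism groups, so $h^0(T_X)=0$, and Proposition \ref{numbers} gives $h^1(T_X)=9-2k$. The deformation space of $X$ is smooth of this relative dimension over that of its singularity. Hence the equisingular deformations of $X$ have $9-2k$ moduli, and they lie in the closure of the component of $S$. This is (3).
\end{proof}

\section{$K^2=3$} \label{three}

The three arrangements of this section are obtained from $\A$, so they are independent. In the tables, the rows $Y$ and $Z$ give $-C^2$ on these two surfaces. In each example, every intersection in $Y$ between two curves of $D$ is either an intersection of neighbors in $Q$ or $W$, or appears in the list of blow-ups.

\subsection{$[4,2,4;3]$} \label{3a}

Delete $L_5$ from $\A$. We obtain
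\begin{align*}
\text{multiple points:}&\quad 1234,\ 169,\ 268,\ 378,\ 467;\\
\text{nodes:}&\quad 17,\ 18,\ 27,\ 29,\ 36,\ 39,\ 48,\ 49,\ 79,\ 89.
\end{align*}
The only unused curve is $E_{268}$. Let $Z\to Y$ be the $15$ blow-ups
\begin{gather*}
E_{1234}*L_2,\quad E_{1234}*L_3,\quad E_{1234}*L_4,\quad E_{169}*L_1,\quad E_{169}*L_9,\\
E_{378}*L_8,\quad E_{467}*L_6,\quad L_3*L_9,\quad L_4*L_8,\quad L_7*L_9,\quad L_8*L_9,\\
(L_1,G)*L_7,\qquad (E_{467},T_1)*L_7.
\end{gather*}
Then $Q=(E_{1234},G,L_8;L_1)=[4,2,4;3]$, and $W$ is
$$\begin{array}{c|cccccccccc}
 & E_{169} & L_6 & L_3 & E_{378} & L_7 & L_2 & L_9 & L_4 & E_{467} & T_1\\ \hline
Y & 1&2&1&1&1&1&0&1&1& \\
Z & 3&3&3&2&6&2&4&3&3&2\\
\delta & 44&17&7&4&1&2&3&10&27&71
\end{array}$$
This is the Wahl chain with $(n,a)=(115,44)$. We get $K_{X_0}^2=9-5-15+4+10=3$.

Condition (a) is read from the table, the target being $L_7$. Take $\lambda_2=1/5$, and $\lambda_i=2/5$ for the other seven lines. Then $w\ge3/5$ on $\Delta_Y$, and $w(E_{268})=1$. The line $L_9$ meets no unused curve. So $K_{X_0}$ is ample.

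Bridges join the legs $G$ and $L_8$ to $L_7$ and $L_9$ respectively, and $L_7$ has $\delta=1$. Since $\gcd(115,4)=1$, Lemma \ref{pi1} gives $\pi_1(Z\setminus D)=1$.

\subsection{$[3,3,3;4]$} \label{3b}

In $\A$, release $L_2$ from $1234$ and $L_3$ from $356$. We obtain
\begin{align*}
\text{multiple points:}&\quad 134,\ 157,\ 169,\ 259,\ 268,\ 378,\ 458,\ 467;\\
\text{nodes:}&\quad 12,\ 18,\ 23,\ 24,\ 27,\ 35,\ 36,\ 39,\ 49,\ 56,\ 79,\ 89.
\end{align*}
All the $E_I$ are unused except for $E_{169}$ and $E_{259}$. Let $Z\to Y$ be the $11$ blow-ups
\begin{gather*}
E_{169}*L_9,\quad E_{259}*L_9,\quad L_1*L_8,\quad L_2*L_4,\quad L_2*L_7,\\
L_3*L_6,\quad L_3*L_9,\quad L_5*L_6,\qquad (L_3,T_1,T_2)*L_2.
\end{gather*}
Then $Q=(L_4,L_7,L_8;L_9)=[3,3,3;4]$, and $W$ is
$$\begin{array}{c|ccccccccc}
 & L_6 & E_{169} & L_1 & L_2 & E_{259} & L_5 & L_3 & T_1 & T_2\\ \hline
Y & 2&1&2&1&1&2&1& & \\
Z & 4&2&3&6&2&3&4&2&2\\
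\delta & 18&11&4&1&2&3&7&25&43
\end{array}$$
This is the Wahl chain with $(n,a)=(61,18)$. We get $K_{X_0}^2=9-8-11+4+9=3$.

The target is $L_2$, and (a) holds. Take all $\lambda_i=1/3$. Then $w=2/3$ on the lines, and $w=1$ on the $E_I$. The line $L_9$ meets no unused curve. So $K_{X_0}$ is ample.

Bridges join the legs $L_4$ and $L_7$ to $L_2$, which has $\delta=1$. Since $\gcd(61,3)=1$, we have $\pi_1(Z\setminus D)=1$.

\subsection{$[2,3,6;2]$} \label{3c}

In $\A$, release $L_6$ from $268$ and from $467$. We obtain
\begin{align*}
\text{multiple points:}&\quad 1234,\ 157,\ 169,\ 259,\ 356,\ 378,\ 458;\\
\text{nodes:}&\quad 18,\ 26,\ 27,\ 28,\ 39,\ 46,\ 47,\ 49,\ 67,\ 68,\ 79,\ 89.
\end{align*}
All the $E_I$ are unused except for $E_{1234}$ and $E_{157}$. Let $Z\to Y$ be the $13$ blow-ups
\begin{gather*}
E_{1234}*L_1,\quad E_{1234}*L_2,\quad E_{1234}*L_4,\quad L_2*L_8,\quad L_4*L_6,\quad L_6*L_7,\\
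L_7*L_9,\quad L_8*L_9,\qquad (E_{157},G)*L_7,\qquad (L_8,T_1,T_2)*L_1.
\end{gather*}
Then $Q=(G,L_5,L_1;E_{157})=[2,3,6;2]$, and $W$ is
$$\begin{array}{c|cccccccccc}
 & E_{1234} & L_3 & L_9 & L_4 & L_7 & L_2 & L_6 & L_8 & T_1 & T_2\\ \hline
Y & 1&2&1&1&1&1&1&1& & \\
Z & 4&2&3&3&5&3&3&4&2&2\\
\delta & 34&21&8&3&1&2&5&13&47&81
\end{array}$$
This is the Wahl chain with $(n,a)=(115,34)$. We get $K_{X_0}^2=9-7-13+4+10=3$.

Here the target is the leg $L_1$, and (a) holds because $u(L_1)=1/6<34/115$. Take $\lambda_2=5/12$, $\lambda_5=1/4$, and $\lambda_i=1/3$ otherwise. Then $w\ge7/12$ on $\Delta_Y$. We have $w=1$ on $E_{169},E_{259},E_{378}$, and $w=13/12$ on $E_{356},E_{458}$. The line $L_4$ satisfies (c). So $K_{X_0}$ is ample.

Bridges join the legs $G$ and $L_1$ to $L_7$ and $E_{1234}$ respectively, and $L_7$ has $\delta=1$. Since $\gcd(115,6)=1$, we have $\pi_1(Z\setminus D)=1$.

\section{$K^2=4$} \label{four}

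We now use the arrangements $\A$ and $\B$ themselves, with the conventions of \S\ref{three}.

\subsection{$[4,2,4;3]$} \label{4a}

Take $\A$, with unused curves $E_{157},E_{268},E_{378},E_{467}$. Let $Z\to Y$ be the $12$ blow-ups
\begin{gather*}
E_{1234}*L_2,\quad E_{169}*L_9,\quad E_{259}*L_9,\quad E_{356}*L_3,\quad E_{356}*L_5,\quad E_{458}*L_4,\\
L_3*L_9,\quad L_4*L_9,\qquad (E_{1234},G)*L_1,\qquad (E_{458},T_1)*L_8.
\end{gather*}
Then $Q=(L_3,G,L_4;E_{1234})=[4,2,4;3]$, and $W$ is
$$\begin{array}{c|cccccccccccc}
 & E_{356} & L_6 & E_{169} & L_1 & L_8 & L_9 & L_7 & L_2 & E_{259} & L_5 & E_{458} & T_1\\ \hline
Y & 1&3&1&2&2&1&2&2&1&3&1& \\
Z & 3&3&2&4&4&5&2&3&2&4&3&2\\
\delta & 109&45&26&7&2&1&3&5&12&19&64&173
\end{array}$$
This is the Wahl chain with $(n,a)=(282,109)$. We get $K_{X_0}^2=9-9-12+4+12=4$.

The target is $L_8$, and (a) holds. Take all $\lambda_i=1/3$. Then $w=2/3$ on the lines and on $E_{1234}$, and $w=1$ on the other $E_I$. The line $L_9$ meets no unused curve. So $K_{X_0}$ is ample.

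Bridges join the legs $L_3$ and $L_4$ to $L_9$, which has $\delta=1$. This time $\gcd(282,4)=2$, so we need (e) for $p=2$. It is given by the bridge $E_{259}*L_9$, whose neighbors have $\delta=12$ and $\delta=1$. Hence $\pi_1(Z\setminus D)=1$.

\subsection{$[3,3,3;4]$} \label{4b}

Take $\B$. All the $E_I$ are unused except for $E_{056}$, $E_{079}$, and $E_{369}$. Let $Z\to Y$ be the $9$ blow-ups
\begin{gather*}
E_{056}*L_6,\quad E_{079}*L_9,\quad E_{369}*L_9,\quad L_1*L_8,\quad L_2*L_5,\quad L_5*L_7,\\
(L_8,T_1,T_2)*L_3.
\end{gather*}
Then $Q=(L_1,L_2,L_4;L_9)=[3,3,3;4]$, and $W$ is
$$\begin{array}{c|ccccccccccc}
 & L_7 & E_{079} & L_0 & E_{056} & L_5 & L_3 & E_{369} & L_6 & L_8 & T_1 & T_2\\ \hline
Y & 3&1&3&1&2&2&1&3&2& & \\
Z & 4&2&3&2&4&5&2&4&4&2&2\\
\delta & 46&29&12&7&2&1&3&5&17&63&109
\end{array}$$
This is the Wahl chain with $(n,a)=(155,46)$. We get $K_{X_0}^2=9-11-9+4+11=4$.

The target is $L_3$, and (a) holds. Take $\lambda_i=1/4$ for $i\le3$, and $\lambda_i=1/3$ for $i\ge4$. Then $w\ge2/3$ on the lines, $w=1$ on $E_{0123}$ and $E_{589}$, and $w=13/12$ on the other $E_I$. The line $L_4$ satisfies (c). So $K_{X_0}$ is ample.

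Bridges join the legs $L_1$ and $L_2$ to $L_8$ and $L_5$ respectively, and $L_5$ has $\delta=2$, which is prime to $155$. Since $\gcd(155,3)=1$, we have $\pi_1(Z\setminus D)=1$.

\subsection{$[2,3,6;2]$} \label{4c}

Take $\A$, with unused curves $E_{259},E_{268},E_{356},E_{458}$. Let $Z\to Y$ be the $12$ blow-ups
\begin{gather*}
E_{1234}*L_1,\quad E_{1234}*L_3,\quad E_{169}*L_9,\quad E_{378}*L_7,\quad E_{467}*L_7,\quad L_2*L_7,\\
L_4*L_9,\quad L_7*L_9,\qquad (E_{157},G)*L_1,\qquad (E_{378},T_1)*L_8.
\end{gather*}
Then $Q=(G,L_5,L_7;E_{157})=[2,3,6;2]$, and $W$ is
$$\begin{array}{c|cccccccccccc}
 & L_2 & E_{1234} & L_4 & E_{467} & L_6 & E_{169} & L_1 & L_8 & L_9 & L_3 & E_{378} & T_1\\ \hline
Y & 2&1&2&1&3&1&2&2&1&2&1& \\
Z & 3&3&3&2&3&2&5&4&4&3&3&2\\
\delta & 116&45&19&12&5&3&1&2&7&26&71&187
\end{array}$$
This is the Wahl chain with $(n,a)=(303,116)$. We get $K_{X_0}^2=9-9-12+4+12=4$.

The target is $L_8$, and (a) holds. Take all $\lambda_i=1/3$, as in \S\ref{4a}. The line $L_7$ meets no unused curve. So $K_{X_0}$ is ample.

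Bridges join the legs $G$ and $L_7$ to $L_1$ and $L_9$ respectively, and $L_1$ has $\delta=1$. We have $\gcd(303,6)=3$. Condition (e) for $p=3$ is given by the bridge $E_{1234}*L_1$, whose neighbors have $\delta=45$ and $\delta=1$. Hence $\pi_1(Z\setminus D)=1$.

\section{Overview of $\Q Eq$ singularities in these moduli spaces} \label{overview}

The table shows the two singularities of each of the six surfaces $X_0$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}
\hline
$K^2$ & $\Q Eq$ & $(n,a)$ & Wahl chain & Section\\
\hline
$3$ & $[4,2,4;3]$ & $(115,44)$ & $[3,3,3,2,6,2,4,3,3,2]$ & \ref{3a}\\
$3$ & $[3,3,3;4]$ & $(61,18)$ & $[4,2,3,6,2,3,4,2,2]$ & \ref{3b}\\
$3$ & $[2,3,6;2]$ & $(115,34)$ & $[4,2,3,3,5,3,3,4,2,2]$ & \ref{3c}\\
\hline
$4$ & $[4,2,4;3]$ & $(282,109)$ & $[3,3,2,4,4,5,2,3,2,4,3,2]$ & \ref{4a}\\
$4$ & $[3,3,3;4]$ & $(155,46)$ & $[4,2,3,2,4,5,2,4,4,2,2]$ & \ref{4b}\\
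$4$ & $[2,3,6;2]$ & $(303,116)$ & $[3,3,3,2,3,2,5,4,4,3,3,2]$ & \ref{4c}\\
\hline
\end{tabular}
\end{center}
\medskip

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be as in the statement. Then $h^0(T_X)=h^2(T_X)=0$. By Proposition \ref{numbers}, $k$ is a positive integer and $9-2k=h^1(T_X)\ge0$. Hence $k\le4$.

Conversely, the six surfaces in the table satisfy the hypotheses of Proposition \ref{smooth}, by Lemmas \ref{indep}, \ref{obstr}, \ref{ample}, and \ref{pi1}. This settles $k=3,4$. For $k=1,2$, surfaces which satisfy the same hypotheses are constructed in \cite[\S\S3--4]{SU16} for each of the three singularities.
\end{proof}

We close with three comments.
\medskip

\textbf{(1)} Let $X$ be one of our surfaces with $K_X^2=4$ and one $\Q Eq$ point, and let $\tilde X$ be its minimal resolution. Then $K_{\tilde X}^2=0$. Since $K_X$ is ample, $-K_{\tilde X}$ has no sections. Riemann--Roch and Serre duality then give $h^0(2K_{\tilde X})\ge1$. Moreover, $\tilde X$ is simply connected with $p_g=0$, so its Kodaira dimension is not zero. Therefore $\tilde X$ is either a minimal properly elliptic surface or a nonminimal surface of general type. In particular $X$ is not rational, although its degeneration $X_0$ is.
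\medskip

\textbf{(2)} We can also smooth the $\Q Eq$ point of $X_0$ and keep the Wahl point. This gives a second boundary divisor, which meets the first one at $X_0$. For $K^2=4$ they are two curves on a two-dimensional component of the moduli space. None of the six Wahl singularities above is in the tables of \cite[\S5]{SU16}. Many other Wahl chains have since been found by computer search; see \cite{RU22}.
\medskip

\textbf{(3)} Theorem \ref{main} leaves open the existence of simply connected smoothings of KSBA surfaces with one $\Q Eq$ point, $p_g=0$, and $K^2\ge5$. By Proposition \ref{numbers}, such a surface would have $h^2(T_X)\ge2K^2-9>0$. By the uniqueness of KSBA limits, its smoothing would be a nonconstant family of simply connected surfaces with $p_g=0$ and $K^2\ge5$. Szab\'o \cite{Sz26} has recently constructed simply connected surfaces with $p_g=0$ and $K^2=5,6$. We do not know whether they have moduli.

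\end{document}
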